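# A short proof of optimal sampling over an unreliable channel with two-way delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan, Bedewy, Sun and Shroff determined the sampling policy that minimizes a nondecreasing penalty of the age of information over a lossy channel with random forward and feedback delays, with or without a sampling-rate constraint. We give a short, elementary proof. The expected cost of any policy between two successful deliveries equals the zero-wait cost plus the expected integral of one fixed function over the ages at which the policy waits. This integral can be minimized pointwise. No Bellman equation or duality theorem is needed, and several assumptions of the original theorem can be dropped.

## 1. Introduction

**Known results.** Yates [2] and Sun et al. [3] showed that waiting before sampling can keep data fresher. For reliable channels, Sun and Cyr [4] found the optimal threshold policy for every nondecreasing age penalty under a rate constraint. Tsai and Wang [5] treated random feedback delay.

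Pan, Bedewy, Sun and Shroff [1, Theorems 1 and 2] solved the problem with both packet losses and two-way delay. After a success, one waits until the age reaches a threshold. After a failure, one samples again at once. Later work, such as [6], quotes this theorem, and I know of no other proof of it in full generality.

Losses make the problem hard because many adaptive decisions occur between two successful deliveries. The proof in [1] occupies Section V and Appendices E–L, with eleven lemmas. It:

- passes to universally measurable policies;
- verifies a Bellman equation by case analysis;
- proves uniqueness of the solution by a weighted-norm contraction;
- closes a Lagrangian duality gap.

**What is new.** We replace the dynamic programming by one identity, Lemma 1, proved by laying intervals end to end. Two short estimates then pass to long-run averages and handle the constraint. Beyond basic integration theory, we use only the elementary renewal theorem.

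The proof also gives more than [1].

1. Assumption 1 of [1] is unnecessary. When losses occur, it requires bounded feedback delays, bounded waits and a contraction condition on the penalty.
2. Optimality holds among all causal policies, not only regenerative ones.
3. A deterministic threshold is always optimal, even under the rate constraint.

**Credit for ideas.** The optimal policy is that of [1]. Lemma 1 can be viewed as a performance-difference formula in the sense of [7], with zero-wait as the reference policy. The pointwise minimization is the idea of the bathtub principle [8]. Subtracting a level $\beta$ from the penalty is Dinkelbach's device [9], also used in [1, 4]. Comparing discounted and average costs is standard; see [10].

## 2. The model and the theorem

Samples are sent one at a time. Each transmission takes a forward delay $Y\ge0$ and fails with probability $\alpha\in[0,1)$. The sampler learns the outcome after a further feedback delay $X\ge0$. It then waits for a time $Z$ of its choice and takes the next sample. The forward delays, feedback delays and outcomes form three independent i.i.d. sequences, and $0<\mathbb E[X+Y]<\infty$.

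A *policy* chooses each $Z\in[0,\infty)$ as a measurable function of the past delays and outcomes and of a random seed independent of the channel.

Let $S_i$ and $D_i$ be the generation and delivery times of the $i$th successful sample. *Epoch* $i\ge1$ is the interval $[D_{i-1},D_i)$, during which the age is $\Delta_t=t-S_{i-1}$. As in [4], we start with a successful sample generated at $S_0=0$. Before $D_0$ the age is $\Delta_0+t$, where $\Delta_0$ is a constant.

Within an epoch we drop the index $i$. The epoch starts at age $\delta=D_{i-1}-S_{i-1}$ and consists of consecutive periods of lengths
$$X_1,\ Z_1,\ Y_1,\ \dots,\ X_M,\ Z_M,\ Y_M,$$
where the number $M$ of attempts is geometric. Put
$$A=\delta+X_1,\qquad Y'=Y_1+\sum_{j=2}^M(X_j+Y_j).$$
Thus $A$ is the age at the first decision, and $Y'$ is the channel time still needed for a successful delivery. A sample's delay is independent of its outcome and of everything before it. Hence $(\delta,X_1,Y')$ is independent of $S_{i-1}$, and its law depends on neither $i$ nor the policy.

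Let $p:[0,\infty)\to\mathbb R$ be nondecreasing. Let $C(T)$ count the samples taken by time $T$, excluding the initial one. Define
$$J(\pi)=\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^Tp(\Delta_t)\,dt,\qquad r(\pi)=\limsup_{T\to\infty}\frac{\mathbb E\,C(T)}T.$$
Given $f_{\max}\in(0,\infty]$, a policy is *feasible* if $r(\pi)\le f_{\max}$. Let $p_{\rm opt}$ be the infimum of $J$ over feasible policies. We keep the standing assumptions of [1, Section III]: for all $t\ge0$,
$$\mathbb E\,p(t+X_1+Y')<\infty,\qquad \mathbb E\int_t^{t+X_1+Y'}p<\infty,\qquad p_{\rm opt}<\bar p:=\sup p. \tag{1}$$

**Threshold policies.** The policy $\pi_b$ uses
$$Z_1=(b-A)^+,\qquad Z_j=0\quad(j\ge2).$$
The threshold $b\ge0$ is a constant, or a bounded random variable drawn independently afresh in each epoch. The mean length and mean penalty of an epoch are
$$L(b)=\mathbb E\big[X_1+(b-A)^++Y'\big],\qquad K(b)=\mathbb E\int_\delta^{\max(A,b)+Y'}p.$$
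On constant thresholds, $L$ is positive, continuous, nondecreasing and unbounded. Set $L(\infty)=\infty$.

The function $g(t)=\mathbb E\,p(t+Y')$ is nondecreasing, and $p\le g\le\bar p$. Define
$$b_-(\beta)=\inf\{t\ge0:g(t)\ge\beta\},\qquad b_+(\beta)=\inf\{t\ge0:g(t)>\beta\}.$$
The set $I=\{\beta\in\mathbb R:b_-(\beta)<\infty\}$ is $(-\infty,\bar p)$ or $(-\infty,\bar p]$. Finally, put
$$F(\beta)=K(b_-(\beta))-\beta L(b_-(\beta))\quad(\beta\in I),\qquad \ell=\frac1{(1-\alpha)f_{\max}}.$$

**Theorem.** *The function $F$ has a unique root $\beta^*$. Write $b^*=b_-(\beta^*)$.*

**(a)** *If $L(b^*)\ge\ell$, in particular if $f_{\max}=\infty$, then $\pi_{b^*}$ is optimal and $p_{\rm opt}=\beta^*$.*

**(b)** *If $L(b^*)\le\ell$, then some $\beta\in I$ satisfies*
$$L(b_-(\beta))\le\ell\le L(b_+(\beta)). \tag{2}$$
*For any such $\beta$ with $b_+(\beta)<\infty$, it is optimal to use in each epoch the threshold $b_-(\beta)$ with probability $\lambda$ and $b_+(\beta)$ otherwise, where*
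$$\lambda=\frac{L(b_+(\beta))-\ell}{L(b_+(\beta))-L(b_-(\beta))}.$$
*If the denominator vanishes, any $\lambda\in[0,1]$ will do.*

**(c)** *In every case the constant threshold $\max(b^*,c)$ is optimal, where $c=\min\{t\ge0:L(t)\ge\ell\}$.*

Parts (a) and (b) give Theorems 1 and 2 of [1]. The waits called $Z_{\min}(\beta)$ and $Z_{\max}(\beta)$ there are $(b_-(\beta)-A)^+$ and $(b_+(\beta)-A)^+$, and the root equation there is $F(\beta)=0$.

Adding a constant to $p$ shifts $J$, $g$ and the levels $\beta$ equally, so **we assume $p\ge0$**. We write $x^-=\max(-x,0)$.

## 3. One epoch

Fix any policy and any epoch $i$. Let $U=D_i-S_{i-1}$ be the age reached at the end of the epoch. Let $W\subseteq[A,\infty)$ be the set of ages at which the sampler is waiting during the epoch. Write $\mathbb E_i=\mathbb E[\,\cdot\mid S_{i-1}]$.

**Lemma 1 (waiting identity).** *Let $h:[0,\infty)\to\mathbb R$ be Borel, with $h^-$ bounded and integrable. Put $\tilde h(t)=\mathbb E\,h(t+Y')$. Then*
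$$\mathbb E_i\int_\delta^Uh=\mathbb E\int_\delta^{A+Y'}h+\mathbb E_i\int_W\tilde h .$$

*Proof.* For $j\le M$, let $[a_j,s_j)$ be the interval of ages covered by the $j$th wait. These intervals are disjoint and their union is $W$. Let
$$R_j=Y_j+\sum_{k=j+1}^M(X_k+Y_k)$$
be the channel time remaining after the $j$th wait. Since $a_{j+1}=s_j+Y_j+X_{j+1}$,
$$a_1+R_1=A+Y',\qquad s_j+R_j=a_{j+1}+R_{j+1},\qquad s_M+R_M=U.$$
So the shifted intervals $[a_j+R_j,\,s_j+R_j)$ lie end to end and fill $[A+Y',U)$. On every sample path,
$$\int_\delta^Uh=\int_\delta^{A+Y'}h+\sum_{j\ge1}\mathbf 1_{\{j\le M\}}\int_{a_j}^{s_j}h(t+R_j)\,dt.$$

Condition on $j\le M$ and on the history up to the taking of the $j$th sample. Then $S_{i-1}$, $a_j$ and $s_j$ are known. The remaining delays and outcomes are fresh, so $R_j$ has the law of $Y'$. Taking expectations therefore replaces $h(t+R_j)$ by $\tilde h(t)$.

The interchanges are justified by Tonelli's theorem applied to $h^+$ and $h^-$ separately. For $h^-$, each of the three terms is at most $\int_0^\infty h^-<\infty$. ∎

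Since $W\subseteq[A,\infty)$, Lemma 1 gives, for every policy and every epoch,
$$\mathbb E_i\int_\delta^Uh\ \ge\ \Phi(h):=\mathbb E\int_\delta^{A+Y'}h-\mathbb E\int_A^\infty(\tilde h)^-. \tag{3}$$

Take $h=p-\beta$ with $\beta\in I$. Since $g$ is an average of values of $p$, we have $p(t)\ge\beta$ for all large $t$. Thus $h^-$ is bounded and integrable.

The function $\tilde h=g-\beta$ is negative before $b_-(\beta)$, zero between $b_-(\beta)$ and $b_+(\beta)$, and positive afterwards. The policy $\pi_b$ has $W=[A,\max(A,b))$. It therefore attains equality in (3) whenever $b_-(\beta)\le b\le b_+(\beta)$. For every such $b$, random or not,
$$K(b)-\beta L(b)=F(\beta)=\Phi(p-\beta)=K(0)-\beta L(0)-\mathbb E\int_A^\infty(\beta-g)^+. \tag{4}$$
The last expectation is finite. For now we allow $K(0)=+\infty$.

This explains why no wait is needed after a failure. The ages at which waiting is profitable form one initial interval, and the first wait covers all of it that is available.

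## 4. Long-run averages

We use the elementary renewal theorem [11, Section 3.3]: for i.i.d. nonnegative increments of mean $m\in(0,\infty)$, the expected number of partial sums in $[0,T]$ is $T/m+o(T)$.

Consecutive samples are at least one round trip apart, so every policy has $r(\pi)\le1/\mathbb E[X+Y]<\infty$, and $D_i\to\infty$ almost surely. Let $N(T)=\#\{i\ge0:S_i\le T\}$. Each sample succeeds with probability $1-\alpha$ independently of its generation time, so
$$\mathbb E\,N(T)=1+(1-\alpha)\,\mathbb E\,C(T). \tag{5}$$

**Lemma 2.** *A threshold policy satisfies $(1-\alpha)\,r(\pi_b)=1/L(b)$ and $J(\pi_b)\le K(b)/L(b)$. In particular, it is feasible exactly when $L(b)\ge\ell$.*

*Proof.* Under $\pi_b$, the increment $S_i-S_{i-1}$ is the length of epoch $i$, plus its initial age $\delta$, minus its last forward delay. It does not involve that last delay, which is the next epoch's $\delta$. The increments are thus i.i.d. with mean $L(b)$. Hence $\mathbb E\,N(T)/T\to1/L(b)$, and (5) gives the rate.

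Epoch $i$ meets $[0,T]$ only if $S_{i-1}\le T$. Its penalty is independent of $S_{i-1}$ and has mean $K(b)$. As $p\ge0$,
$$\mathbb E\int_0^Tp(\Delta_t)\,dt\le\mathbb E\int_0^{D_0}p(\Delta_t)\,dt+K(b)\,\mathbb E\,N(T).$$
The first term on the right is finite by (1). Divide by $T$ and let $T\to\infty$. ∎

**Lemma 3.** *For every policy $\pi$ and every $\beta\in I$,*
$$J(\pi)\ge\beta-(1-\alpha)\,r(\pi)\,F(\beta)^-.$$

*Proof.* For $\varepsilon>0$, put $h_\varepsilon(t)=e^{-\varepsilon t}(p(t)-\beta)$. In epoch $i$, clock time equals $S_{i-1}$ plus the age. Apply (3) to $h_\varepsilon$, multiply by $\varepsilon e^{-\varepsilon S_{i-1}}$, take expectations and sum over the epochs:
$$\varepsilon\,\mathbb E\int_{D_0}^\infty e^{-\varepsilon t}\big(p(\Delta_t)-\beta\big)\,dt\ \ge\ -\Phi(h_\varepsilon)^-\cdot\varepsilon\,\mathbb E\sum_{i\ge0}e^{-\varepsilon S_i}. \tag{6}$$
The summation is valid because the integrand is at least $-|\beta|e^{-\varepsilon t}$.

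Let $\varepsilon\downarrow0$. By monotone convergence for $h_\varepsilon^+$ and $h_\varepsilon^-$, the first term of $\Phi(h_\varepsilon)$ converges to that of $\Phi(p-\beta)$, and $\tilde h_\varepsilon\to g-\beta$ pointwise. Since $p$ is nondecreasing, $(\tilde h_\varepsilon)^-\le(\beta-p)^+$, which is integrable. Dominated convergence for the second term now gives $\Phi(h_\varepsilon)\to\Phi(p-\beta)=F(\beta)$.

Every measure $\mu$ on $[0,\infty)$ satisfies
$$\limsup_{\varepsilon\downarrow0}\ \varepsilon\int e^{-\varepsilon t}\mu(dt)\le\limsup_{T\to\infty}\frac{\mu[0,T]}T. \tag{7}$$
Indeed, if $\mu[0,T]\le uT+v$ for all $T$, then
$$\varepsilon\int e^{-\varepsilon t}\mu(dt)=\varepsilon^2\int_0^\infty e^{-\varepsilon T}\mu[0,T]\,dT\le u+\varepsilon v.$$

By (7) and $\mathbb E\,e^{-\varepsilon D_0}\to1$, the left side of (6) has upper limit at most $J(\pi)-\beta$. By (7) and (5), the right side has lower limit at least $-F(\beta)^-(1-\alpha)\,r(\pi)$. ∎

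## 5. Proof of the theorem

**The root.** By (1), there are a policy $\pi$ and a level $\beta_1$ with $J(\pi)<\beta_1<\bar p$. Lemma 3 forces $F(\beta_1)<0$, so $K(0)<\infty$ by (4). The last expression in (4) shows that $F$ is finite and concave on $I$, with slopes at most $-L(0)<0$. Hence $F$ is strictly decreasing, continuous on $(-\infty,\bar p)$, and positive for very negative $\beta$. It has exactly one root $\beta^*$.

**(a)** Lemma 3 gives $J(\pi)\ge\beta^*$ for every policy. By Lemma 2, $\pi_{b^*}$ is feasible and $J(\pi_{b^*})\le K(b^*)/L(b^*)=\beta^*$.

**(b) and (c).** If $L(b^*)>\ell$, then $c\le b^*$ and (c) follows from (a). So suppose $L(b^*)\le\ell$.

We claim that a threshold $b$ is optimal if, for some $\beta\in I$,
$$\beta\ge\beta^*,\qquad b_-(\beta)\le b\le b_+(\beta),\qquad L(b)=\ell. \tag{8}$$
Indeed, $\pi_b$ is feasible and $F(\beta)\le0$. For any feasible $\pi$, Lemma 3, equation (4) and Lemma 2 give, in turn,
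$$J(\pi)\ \ge\ \beta+\frac{F(\beta)}{\ell}\ =\ \frac{K(b)}{L(b)}\ \ge\ J(\pi_b).$$

The constant $b=\max(b^*,c)$ has $L(b)=\ell$. Put $\beta=\max(\beta^*,g(b))$. Both $b_-(\beta^*)$ and $b_-(g(b))$ are at most $b$, so $b_-(\beta)\le b$. Also $g(b)\le\beta$, so $b\le b_+(\beta)$. Thus (8) holds. This proves (c) and shows that (2) has a solution.

Now let $\beta$ be any solution of (2) with $b_+(\beta)<\infty$, and let $b$ be the random threshold in (b). The choice of $\lambda$ gives $L(b)=\ell$. If $\beta\ge\beta^*$, then (8) holds.

If $\beta<\beta^*$, then $b\le b_+(\beta)\le b^*$, so $\ell=L(b)\le L(b^*)\le\ell$. The waits $(b-A)^+\le(b^*-A)^+$ then have equal means and agree almost surely. So $\pi_b$ coincides with $\pi_{b^*}$, which is optimal by (a). ∎

## 6. Remarks on the original statement

**Policy class.** Our optimal policies are Borel, have bounded waits, and have i.i.d. increments $S_i-S_{i-1}$ of finite positive mean. They therefore belong to the smaller class used in [1], where the bound on waits is taken sufficiently large, and they are optimal in that class too. The condition $\mathbb E[X+Y]>0$ is implicit in [1], whose Appendix L uses a positive lower bound on the mean epoch length.

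**The case $b_+(\beta)=\infty$.** Here the formula for $\lambda$ in [1] reads $\infty/\infty$. The case does occur: take $p(t)=\min(t,1)$, with $\mathbb P(Y<1)>0$ and $\ell>L(1)$. Part (c) supplies an optimal policy.

**The value $p(0)=-\infty$.** A footnote in [1, Appendix E] permits this when $X+Y\ge\eta>0$ almost surely. Assume, to avoid degeneracy, that the negative part of the penalty has finite mean over the initial period and over an epoch. Let $p_n=\max(p,-n)$, with $n$ so large that $p_n=p$ on $[\eta,\infty)$.

Since $A\ge\eta$, replacing $p$ by $p_n$ leaves the waits $(b_\pm(\beta)-A)^+$ unchanged. It adds to each epoch a penalty depending only on $\delta$, with mean $\kappa_n\to0$. Thus $K$ and $F$ increase by $\kappa_n$, and $J(\pi)$ increases by at most $(1-\alpha)r(\pi)\kappa_n$. Equation (4) and Lemmas 2 and 3 pass to the limit, and Section 5 applies unchanged.
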